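\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Synchronization of hypernetworks \\ that do not admit a master stability function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hypernetworks, in which identical $n$-dimensional systems interact through several networks, each with its own coupling function. Necessary and sufficient conditions for synchronization that separate the dynamics from the networks are known when the Laplacian matrices can be simultaneously triangularized, so that a master stability function applies. Here we drop all assumptions on the Laplacians and determine which systems can be synchronized by directed networks with weights of either sign. For two networks with coupling matrices $G$ and $H$ we prove that:
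(i) for almost all $G$ and $H$, the transverse eigenvalues of an $N$-node hypernetwork obey no algebraic constraint when $N>n$, which is sharp for $n\geq3$, and one hypernetwork of $2n+1$ nodes synchronizes every Lipschitz system, chaotic or not;
(ii) if $G$ and $H$ have no common invariant subspace, a hypernetwork that synchronizes every such system exists if and only if none of the trace, the determinant and the trace of the adjugate of $yG+zH$ vanishes identically;
(iii) on open sets of couplings, no hypernetwork that reduces to blocks of a prescribed size can do so.
As an example, we give a three-node hypernetwork that is stable although the master stability function is positive everywhere. We generalize the results to $m$ networks and, for synchronous equilibria, to couplings of any rank. Under two nondegeneracy assumptions, a stable hypernetwork exists if and only if it is not forbidden by a member of a finite-dimensional family of sum rules.
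\end{abstract}

\maketitle

\section{Introduction}

Complete synchronization of identical dynamical systems is most often studied by means of the master stability function (MSF) \cite{FY,PC}. This function is computed from an equation with the dimension of a single node, and the network enters only through the points at which it is evaluated. One can therefore tell whether a system can be synchronized before any network is specified, by checking whether its MSF is negative somewhere \cite{Bocc}.

Much less is known when the systems interact in several ways at once, as neurons do through gap junctions and chemical synapses. Sorrentino \cite{Sor} called such a system a \emph{hypernetwork} and obtained an MSF for two networks in three cases: the Laplacians commute, one network is unweighted and fully connected, or the weights of one network depend only on the source node. The general case was left open. Later work has pushed the reduction as far as a change of basis allows, by simultaneous block diagonalization \cite{IS,ZLM} and block triangularization \cite{BZM,LSS}, and an MSF is available whenever the matrices are simultaneously triangularizable (see also \cite{Berner,Barioni}). For random networks block diagonalization gives little or no reduction \cite{Panahi}, and one is left with the fully coupled equations \cite{dG} or with approximations to them \cite{dG2}. It is also known that two networks may synchronize a system that neither synchronizes alone \cite{dG}. To our knowledge, however, there is no condition on the dynamics that is necessary and sufficient for the existence of a synchronizing hypernetwork once the Laplacians are arbitrary.

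We begin with $m=2$ networks,
\begin{equation}\label{model}
\dot x_i=F(x_i)+\sigma\sum_{j=1}^N L^A_{ij}\,Gx_j+\sigma\sum_{j=1}^N L^B_{ij}\,Hx_j ,
\end{equation}
$i=1,\dots,N$, where $x_i\in\R^n$, $G$ and $H$ are real $n\times n$ matrices, $\sigma>0$, and $L^A_{ij}=A_{ij}-\delta_{ij}\sum_kA_{ik}$ and $L^B$ are the Laplacians of the adjacency matrices $A$ and $B$. As in \cite{Sor,NM}, links are directed and their weights may have either sign. We do not consider delays.

Set $d=N-1$ and $e_i=x_i-x_N$, $i=1,\dots,d$. Linearizing about a synchronous solution $\dot x_s=F(x_s)$ gives
\begin{equation}\label{lin}
\dot e=\big[I_d\otimes DF(x_s(t))+\sigma\,(X\otimes G+Y\otimes H)\big]e,
\end{equation}
where $X_{ij}=L^A_{ij}-L^A_{Nj}$ and $Y_{ij}=L^B_{ij}-L^B_{Nj}$ are $d\times d$ matrices. Every real pair $(X,Y)$ occurs: take $A_{ij}=X_{ij}$ for $i\neq j\leq d$, $A_{iN}=-\sum_jX_{ij}$, $A_{Nj}=0$, and likewise for $B$. We call \emph{block size} of the hypernetwork the size of the largest diagonal block in the finest simultaneous block triangular form of $(X,Y)$ over $\C$. For block size one, Eq.~(\ref{lin}) reduces to copies of the $n$-dimensional equation in which $\sigma X$ and $\sigma Y$ are complex numbers $y$ and $z$. The maximum Lyapunov exponent of that equation is the MSF, $\mathcal M(y,z)$. The three cases of \cite{Sor} all have block size one, since in the last two of them $X$ is a multiple of the identity.

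Our goal is to obtain conditions that involve only the dynamics and the couplings, as the MSF does, but that account for \emph{all} hypernetworks. We call the couplings \emph{universal} if some hypernetwork synchronizes every globally Lipschitz $F$, from all initial conditions, for $\sigma$ large enough. We prove the following.
\begin{itemize}
\item For almost all $(G,H)$, the transverse eigenvalues at an equilibrium obey no algebraic constraint as soon as $d\geq n$. For $n\geq3$ this threshold is sharp, and no reduction to blocks smaller than $n$ exists. Almost all $(G,H)$ are universal, with $N=2n+1$.
\item For every $D$ there is an open set of couplings for which this cannot be achieved with block size at most $D$, whatever the number of nodes.
\item If $G$ and $H$ have no common invariant subspace, they are universal if and only if none of the polynomials $\tr(yG+zH)$, $\det(yG+zH)$ and $\tr\adj(yG+zH)$ is identically zero.
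\item For an equilibrium and couplings of any rank, under two nondegeneracy assumptions, a stable hypernetwork exists if and only if no sum rule is positive on the left half-plane. The sum rules are harmonic functions and form a finite-dimensional space.
\end{itemize}

Two mathematical results are close to ours. Helton, Rosenthal and Wang \cite{HRW} solved the eigenvalue assignment problem for a \emph{generic} matrix perturbed within a linear subspace. Their theorem does not apply to the matrix $I_d\otimes DF$, and its parameter count would suggest the threshold $d\geq n/2$. Vol\v{c}i\v{c} \cite{Vol} has recently shown that the eigenvalues of a scalar noncommutative rational function of large matrices obey at most one relation, given by a group law. In Sec.~V we use the same device as \cite{Vol}: the coefficients of a linear relation among eigenvalue differentials are compared across the blocks of a triangular tuple, at points where eigenvalues coincide. What is needed here in addition is the case of a matrix pencil, the exact size, and a condition for the eigenvalues to fit in a half-plane.

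In Sec.~II we analyze generic couplings and show that large blocks are unavoidable. Two explicit examples are given in Sec.~III. Section IV treats $m$ networks. In Sec.~V we derive the necessary and sufficient conditions, and in Sec.~VI we discuss the results and their limits.

\section{Stability analysis}

If $x_s$ is an equilibrium with $J=DF(x_s)$, we absorb $\sigma$ into $X$ and $Y$, and Eq.~(\ref{lin}) becomes $\dot e=Ke$, with
\begin{equation}\label{K}
K=I_d\otimes J+X\otimes G+Y\otimes H,\qquad \chi(s)=\det(sI-K).
\end{equation}
Nonlinear coupling functions lead to the same equation, with $G$ and $H$ their Jacobians at $x_s$. We say that $K$ and $\chi$ are \emph{stable} if all the roots of $\chi$ have negative real part. The word \emph{generic} will mean outside a proper algebraic subset.

Two observations are used throughout. First, $X$ and $Y$ may be taken complex. The real matrix $\left(\begin{smallmatrix}\operatorname{Re}X&-\operatorname{Im}X\\ \operatorname{Im}X&\operatorname{Re}X\end{smallmatrix}\right)$ is similar to $X\oplus\bar X$ by a transformation that does not depend on $X$. Hence a stable complex pair of size $d$ gives a stable real hypernetwork of $2d+1$ nodes. Second, suppose that a polynomial map into an irreducible complex variety has, at some point, a differential whose rank is the dimension of the variety. Then its image contains the generic points of the variety and is dense in the usual topology \cite{Mum}. If $(X,Y)\mapsto\chi$ has rank $nd$ somewhere, so that its image is dense among all monic polynomials of degree $nd$, we say that the spectrum is \emph{assignable}. Since stability is an open condition, an assignable spectrum can be made stable.

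\subsection{The case that the synchronous solution is arbitrary}

Let $K_0=X\otimes G+Y\otimes H$ be real and stable, and let $P>0$ solve $K_0^TP+PK_0=-I$. Equation (\ref{model}) gives exactly $\dot e=f+\sigma K_0e$, with $f_i=F(x_i)-F(x_N)$. If $F$ has Lipschitz constant $\ell$, then $|f|\leq\ell|e|$ and
\begin{equation}\label{lyap}
\frac{d}{dt}\,e^TPe\leq-\big(\sigma-2\ell\|P\|\big)|e|^2 .
\end{equation}
Thus the hypernetwork synchronizes globally and exponentially for $\sigma>2\ell\|P\|$. If $F$ is only continuously differentiable, the same estimate applied to Eq.~(\ref{lin}) gives linear stability of every bounded synchronous solution for large $\sigma$. Conversely, for $F(x)=x$ we have $\dot e=(I+\sigma K_0)e$, which decays only if $K_0$ is stable. Therefore \emph{the couplings are universal if and only if $K_0$ is stable for some complex pair $(X,Y)$.}

\subsection{The case that the couplings are generic}

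Let $d\geq n\geq2$ and, for the moment, $J=0$. The minors of the differential of $(X,Y)\mapsto\chi$ are polynomials in $G,H,X,Y$. To prove assignability for generic $(G,H)$, it is then enough to find one complex quadruple at which the $nd$ eigenvalues of $K$ are simple and have independent differentials.

We label the rows of $X$ and $Y$ by $a\in\mathbb Z_d$ and set $\omega=e^{2\pi \mathrm{i}/d}$. We choose
\begin{equation}\label{base}
X=\operatorname{diag}(\omega^a),\qquad Y_{a,a+1}=\epsilon,\qquad G=\operatorname{diag}(g_1,\dots,g_n),
\end{equation}
\begin{equation}\label{baseH}
H_{i,i+1}=1\quad(1\leq i\leq n-2),\qquad H_{i,1}=1\quad(1\leq i\leq n-1),
\end{equation}
with all other entries zero, $g$ generic and $\epsilon$ small. The graph of $H$ is the path $1\to2\to\dots\to n-1$ with a link from each of its vertices back to $1$, and vertex $n$ is isolated. The numbers $\omega^ag_i$ are distinct, so $K$ has a simple eigenvalue $s_{a,i}$ near each of them. We vary the following $nd$ entries:
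\[
X_{aa},\qquad Y_{a+\ell-1,\,a}\quad(1\leq\ell\leq n-1),\qquad a\in\mathbb Z_d .
\]
The entry $Y_{a+\ell-1,a}$ is zero at the point (\ref{base}), because $\ell<d$. It closes the cycle $a\to a+1\to\dots\to a+\ell-1\to a$, of length $\ell$.

We have $s_{a,n}=X_{aa}g_n$ exactly. The Jacobian is therefore block triangular, and it remains to consider the derivatives of $s_{b,i}$, $i<n$, with respect to $Y$. Taking the Schur complement of the diagonal entry $(b,i)$ shows that $s=s_{b,i}$ solves
\begin{equation}\label{walks}
s=\omega^bg_i+\sum_{\text{walks}}\frac{\text{product of the entries of }Y\otimes H\text{ along the walk}}{\prod_{(b',i')}(s-\omega^{b'}g_{i'})} .
\end{equation}
The sum is over the closed walks from $(b,i)$ that do not visit $(b,i)$ in between, and the product is over their intermediate vertices. The sum and its derivative in $s$ are $O(\epsilon)$. A walk that contributes to $\partial s_{b,i}/\partial Y_{a+\ell-1,a}$ uses that entry once, and so it has length $\ell$ modulo $d$. Hence
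\begin{equation}
\frac{\partial s_{b,i}}{\partial Y_{a+\ell-1,a}}=\epsilon^{\ell-1}\big[C^{i\ell}_{ba}+O(\epsilon)\big],
\end{equation}
where $C^{i\ell}_{ba}$ collects the walks of length exactly $\ell$. In the graph of $H$, a closed walk through $i$ has length at least $i$, and only $i\to1\to2\to\dots\to i$ has length $i$. It follows that $C^{i\ell}=0$ for $i>\ell$, and that
\begin{equation}\label{Cll}
C^{\ell\ell}_{ba}=\prod_{i=1}^{\ell-1}\frac1{\omega^bg_\ell-\omega^{b_i}g_i}
\end{equation}
if $b$ lies on the cycle $a\to\dots\to a+\ell-1\to a$, while $C^{\ell\ell}_{ba}=0$ otherwise. Here $b_1,b_2,\dots$ are the successors of $b$ on the cycle.

The matrix $C^{11}$ is the identity. For $\ell\geq2$, regard $C^{\ell\ell}$ as a function of $g_1$ near $g_1=\omega^{\ell-1}g_\ell$. If $b=a+\ell-1$, then $b_1=a$ and the first factor in (\ref{Cll}) has a simple pole. For any other $b$ on the cycle, $b_1=b+1$ and that factor is regular, because $\omega^\ell\neq1$. Thus exactly one entry in each row and each column has a pole. Consequently $\det C^{\ell\ell}$ has a pole of order $d$ and is not identically zero. For generic $g$ all the diagonal blocks $C^{\ell\ell}$ are invertible, and so the Jacobian is invertible for small $\epsilon\neq0$.

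This proves assignability for $J=0$. For any other $J$, the rank remains $nd$ when $J=0$ is replaced by $J/\rho$ with $\rho$ large. Multiplying $K$ by $\rho$, we obtain rank $nd$ for $J$ at the point $(\rho X,\rho Y)$.

In the opposite direction, $\chi$ is unchanged by a simultaneous similarity of $X$ and $Y$, and the generic similarity class has dimension $d^2-1$. The polynomials $\chi$ therefore form a set of dimension at most $d^2+1$. This is less than $nd$ whenever $n\geq3$ and $d<n$.

We conclude that \emph{if $d\geq n$, then for generic $(G,H)$ and every $J$ the spectrum is assignable, while if $n\geq3$ and $d<n$ it is never assignable.} Taking $d=n$ and using Sec.~IIA, \emph{generic couplings are universal, with a hypernetwork of $2n+1$ nodes.}

The same count answers the question left open in \cite{Sor}. Let $d\geq n\geq 3$. Matrices (\ref{K}) built from blocks of sizes $d_i<n$, with $\sum_i d_i=d$, produce spectra that depend on at most $\sum_i(d_i^2+1)<nd$ parameters. Hence, for generic couplings, the transverse spectrum of a generic hypernetwork cannot be reproduced by such blocks, \emph{however their entries are chosen}. In particular, it is not given by the master equation at any $d$ points $(y,z)$.

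\subsection{Necessary conditions on the block size}

One may suspect that whatever can be synchronized can also be synchronized with small blocks, so that $\mathcal M(y,z)<0$ somewhere would still be a necessary condition. We now show that this is false.

Fix $D$, and let $w$ range over the nonempty words in two letters. If $\tr w(X,Y)=0$ for all $w$, then every $w(X,Y)$ is nilpotent, and by Levitzki's theorem \cite{RR} the pair is simultaneously similar to a strictly triangular pair. By Hilbert's basis theorem, a finite set $\mathcal W$ of words suffices for this conclusion for all pairs of size at most $D$.

For $w\in\mathcal W$, let $r$ be the length of the word $www$. We define $r\times r$ matrices $G_w$ and $H_w$ by placing a one in position $(j,j+1)$, modulo $r$, of $G_w$ if the $j$th letter of $www$ is the first letter of the alphabet, and of $H_w$ otherwise. The matrix $X\otimes G_w+Y\otimes H_w$ is block cyclic, with characteristic polynomial $\det[s^rI-w(X,Y)^3]$. Its spectrum is invariant under rotation by $2\pi/3$, so it contains a point with positive real part if $\tr w(X,Y)\neq0$. Let $G_*$ and $H_*$ be the direct sums of these matrices over $\mathcal W$.

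Suppose that there are couplings $(G_\nu,H_\nu)\to(G_*,H_*)$ and pairs $(X_\nu,Y_\nu)$ of size at most $D$ with $X_\nu\otimes G_\nu+Y_\nu\otimes H_\nu$ stable. As is standard in invariant theory, we replace each pair by an element of least norm in the closure of its similarity class. This preserves the spectrum, and the new pair is nonzero, so we may rescale it to norm one. A subsequence converges to a pair $(X,Y)$ of norm one whose norm cannot be decreased by a similarity. A strictly triangular pair can be made arbitrarily small by a diagonal similarity, so $\tr w(X,Y)\neq0$ for some $w\in\mathcal W$. Then $X\otimes G_*+Y\otimes H_*$ has an eigenvalue with positive real part. This is impossible for a limit of stable matrices.

Therefore \emph{for every $D$ there are a dimension $n$ and a nonempty open set of couplings for which no hypernetwork of block size at most $D$, with any $N$ and $\sigma$, stabilizes an equilibrium with $J=I$.} On this set $\mathcal M(y,z)\geq1$ for all complex $y$ and $z$. Yet, by Sec.~IIB, almost all couplings in the set are universal.

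\section{Examples}

\subsection{Example 1: A stable hypernetwork with a positive MSF.}

We consider scalar variables $\xi_i$ that obey, near an equilibrium,
\begin{equation}
p(\partial_t)\xi_i=\sum_jL^A_{ij}\,p_1(\partial_t)\xi_j+\sum_jL^B_{ij}\,p_2(\partial_t)\xi_j ,
\end{equation}
where $p_1=(s-1)(s-3)$, $p=(s-2)p_1$, $p_2=(1-\kappa)(s-2)+1+\kappa$, and $\kappa\neq0$ is real. This has the form (\ref{model}) with $n=3$ and couplings of rank one, and $\chi=\det(pI-p_1X-p_2Y)$. Both $p$ and $p_1$ vanish at $s=1$ and $s=3$, while $p_2(1)=\kappa p_2(3)$. Hence $\chi(1)=\kappa^d\chi(3)$ for every hypernetwork, that is,
\begin{equation}\label{rule}
\prod_{j=1}^{3d}\frac{1-s_j}{3-s_j}=\kappa^d ,
\end{equation}
where $s_j$ are the roots of $\chi$. The function $(1-s)/(3-s)$ maps the left half-plane onto the disk whose diameter is the interval $(1/3,1)$. Taking moduli in (\ref{rule}), we see that stability requires $1/27<|\kappa|<1$.

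The points of the closed disk have argument at most $\pi/6$ in absolute value, so a product of three of them cannot be negative. Thus for $\kappa<0$ we have $\mathcal M(y,z)>0$ for all complex $y$ and $z$. Nevertheless, for $\kappa=-1/8$ the three-node hypernetwork with
\begin{equation}
X=\begin{pmatrix}-9&-16\\44&-9\end{pmatrix},\qquad Y=\begin{pmatrix}288&-256\\-320&288\end{pmatrix}
\end{equation}
has $\chi=(s+1)^6$, as is seen by expanding the determinant.

In fact $1/27<|\kappa|<1$ is also sufficient for a stable hypernetwork to exist. For $d=2$, $\chi$ is a quadratic form in $p,p_1,p_2$. The coefficient of $p^2$ is one, and the other five can be prescribed at will, since so can $\tr X$, $\tr Y$, $\det X$, $\det Y$ and $\tr XY$ for complex matrices. The six quadratic monomials are linearly independent, so we obtain every monic sextic with $\chi(1)=\kappa^2\chi(3)$. One of them is $(s-s_0)^6$, where $s_0<0$ solves $[(1-s_0)/(3-s_0)]^3=|\kappa|$.

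Negative weights are not essential to this phenomenon. Adding $c/N$ to every weight of both networks replaces $(X,Y)$ by $(X-cI,Y-cI)$, and for large $c$ all the weights are positive. If we also replace $J$ by $J+c(G+H)$, then $K$ is unchanged and the MSF is only translated.

\subsection{Example 2: Nonlinear oscillators of fourth order.}

Let $f$ be any globally Lipschitz function, and consider three networks,
\begin{equation}\label{jerk}
\xi_i''''=f(\xi_i,\xi_i',\xi_i'',\xi_i''')+\sum_j\big[\sigma^4L^A_{ij}\xi_j+\sigma^3L^B_{ij}\xi_j'+\sigma L^C_{ij}\xi_j'''\big].
\end{equation}
No network transmits $\xi''$. Suppose that $\partial f/\partial\xi''=0$ at an equilibrium. Then the characteristic polynomial of the master equation has no $s^2$ term, so its second derivative vanishes at $s=0$. By the Gauss--Lucas theorem it is not stable, and no hypernetwork of block size one is stable at that equilibrium.

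Now take $N=3$ and choose the transverse matrices $X_1,X_2,X_3$ of the three networks so that
\begin{equation}
s^4I-s^3X_3-sX_2-X_1=\begin{pmatrix}s^4+s^3+s+1&3s^3-3s\\-7s^3-9s-16&s^4+7s^3+55s+1\end{pmatrix}.
\end{equation}
The determinant is $(s+1)^8$. Let $\eta$ collect the derivatives of $\xi_i-\xi_N$ of orders $k=0,\dots,3$, each divided by $\sigma^k$. Then $\dot\eta=\sigma K_0\eta+\tilde f$, where $K_0$ has characteristic polynomial $(s+1)^8$, and $|\tilde f|\leq\ell|\eta|$ for $\sigma\geq1$. By (\ref{lyap}), this hypernetwork synchronizes globally for large $\sigma$, whether or not the dynamics is chaotic.

\section{Generalization to $m$ networks}

For $m\geq2$ networks with coupling matrices $G_k$ and transverse matrices $X=(X_1,\dots,X_m)$, Eq.~(\ref{K}) becomes
\begin{equation}\label{Km}
K(X)=I_d\otimes J+\sum_{k=1}^mX_k\otimes G_k,\qquad\chi_X(s)=\det[sI-K(X)].
\end{equation}
The argument of Sec.~IIA is unchanged. The polynomials $\chi_X$ form a set of dimension at most $(m-1)d^2+1$, so for $d\geq2$ assignability requires $(m-1)d\geq n$. We show that this is also sufficient.

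Split the $n$ coordinates into a single coordinate and groups $k=2,\dots,m$, of sizes $n_2\leq d-1$ and $n_k\leq d$ for $k\geq3$. Choose $X_1$, $X_2$ and $G_1$ as $X$, $Y$ and $G$ in (\ref{base}), and $X_k=0$ for $k\geq3$. Within group $k$, put the path $1\to2\to\dots\to n_k$ in $G_2$ and the links $i\to1$ in $G_k$. The single coordinate and group $2$ are treated as in Sec.~IIB.

For $k\geq3$, the eigenvalues of group $k$ are insensitive to first order to $X_2$, because the path has no cycles. Only these eigenvalues depend on $X_k$. We vary the entries $(X_k)_{a+\ell-1,a}$, $1\leq\ell\leq n_k$. Each of them closes exactly one cycle,
\[
(a,1)\to(a+1,2)\to\dots\to(a+\ell-1,\ell)\to(a,1).
\]
By (\ref{walks}), it has no first-order effect on $s_{b,i}$ for $i>\ell$, and among the $s_{b,\ell}$ it moves $s_{a+\ell-1,\ell}$ and no other. The Jacobian is again block triangular with invertible diagonal blocks.

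Hence \emph{for generic couplings, every $J$ and $d\geq2$, the spectrum is assignable if and only if $(m-1)d\geq n$.} The sufficiency also holds for $d=1$, so generic couplings are universal with $2\lceil n/(m-1)\rceil+1$ nodes.

\section{Stability analysis for a more general class of couplings}

Couplings of practical interest often have low rank and are not generic. Example 1 shows that the spectrum may then obey relations that prevent stability. In this section we find all such relations and show that they are the only obstruction.

For $y\in\C^m$, regarded as a tuple of size one, let $q(s,y)=\chi_y(s)$ be the characteristic polynomial of the master equation. We make two assumptions.

(A) There is no $s$ for which $q(s,\cdot)$ is identically zero, and $q(s,\cdot)$ is a nonconstant irreducible polynomial in $y$ for all but finitely many $s$.

(B) For all but finitely many $s$, the polynomial $q(s,\cdot)$ is not proportional to $q(s',\cdot)$ for any $s'\neq s$.

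The first part of (A) excludes fixed modes \cite{WD}, which no network can move. Assumption (B) fails, for instance, when $n\geq2$ and all the $G_k$ are multiples of one matrix of rank one, in which case the classical MSF applies. By (A), $q$ is irreducible as a polynomial in $(s,y)$. It follows that, for generic $X$ of any size, the eigenvalues $s_1,\dots,s_{nd}$ of $K(X)$ are simple and avoid any given finite set.

We call \emph{sum rule} a function
\begin{equation}\label{u}
u(s)=\operatorname{Re}R(s)+\sum_\zeta c_\zeta\log|s-\zeta|,
\end{equation}
with $R$ rational and finitely many real coefficients $c_\zeta$, such that $\sum_ju(s_j)=0$ for generic $X$ of every size. We call it \emph{positive} if $u>0$ at all but finitely many points of the open left half-plane. For example, (\ref{rule}) gives the sum rule $\log|(1-s)/(3-s)|-\frac13\log|\kappa|$. A positive sum rule clearly excludes stability, since the stable tuples form an open set. Our aim is to prove the converse.

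Let $\mathcal S_d$ be the space of rational functions $\phi$ such that
\begin{equation}\label{Sd}
\sum_j\phi(s_j)\,\mathrm ds_j=0
\end{equation}
for generic $X$ of size $d$. Restriction to direct sums shows that $\mathcal S_{d+1}\subseteq\mathcal S_d$. We set $\mathcal S=\bigcap_d\mathcal S_d$ and $\delta=\dim\mathcal S$. If $u$ is a sum rule, then $R'+\sum_\zeta c_\zeta/(s-\zeta)$ belongs to $\mathcal S$.

\subsection{Relations among the eigenvalues}

Let $\mathcal Q$ be the irreducible hypersurface $q(s,y)=0$. For a simple eigenvalue $\lambda$ of $K(y)$, let $v_\lambda$ and $w_\lambda$ be right and left eigenvectors with $w_\lambda^Tv_\lambda=1$. Then $\partial\lambda/\partial y_k=w_\lambda^TG_kv_\lambda$. Since $s$ is not constant on $\mathcal Q$, one of these derivatives is generically nonzero, say the one with $k=1$.

Choose generic points $a_1,\dots,a_M,b_1,\dots,b_M\in\C^m$. Let $X$ be the tuple of size $2M$ that has these points on its diagonal, in which the upper right $M\times M$ block of $X_1$ is filled with ones and all other entries are zero. The eigenvalues of $K(X)$ are those of the $K(a_i)$ and the $K(b_j)$. Suppose that their differentials at $X$ obey a relation $\sum_\lambda c_\lambda\,\mathrm d\lambda=0$. Varying the diagonal entries gives
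\begin{equation}\label{diag}
\sum_{\lambda\in\operatorname{spec}K(a_i)}c_\lambda\,\mathrm d\lambda=0,\qquad i=1,\dots,M.
\end{equation}
Next we vary the entry $(M+j,i)$ of $X_1$, and write $a=a_i$, $b=b_j$. To first order, only the eigenvalues $\lambda$ of $K(a)$ and $\mu$ of $K(b)$ move. They do so at the rates $w_\lambda^TG_1[\lambda-K(b)]^{-1}G_1v_\lambda$ and
\begin{equation}
f_\mu(a)=w_\mu^TG_1[\mu-K(a)]^{-1}G_1v_\mu ,
\end{equation}
respectively. Expanding the resolvents, we obtain one equation for each pair $(a,b)$,
\begin{equation}\label{pair}
\sum_{\lambda,\mu}\frac{c_\lambda-c_\mu}{\lambda-\mu}\,\tau_{\lambda\mu}=0,\qquad\tau_{\lambda\mu}=(w_\lambda^TG_1v_\mu)(w_\mu^TG_1v_\lambda).
\end{equation}
Let $\mathcal F$ be the space of rational functions $\phi$ such that $c_\lambda=\phi(\lambda)$, $c_\mu=\phi(\mu)$ solves (\ref{pair}) for generic $(a,b)$. We show in three steps that $\dim\mathcal F\leq n^2$ and that, for large $M$, every solution of the $M^2$ equations (\ref{pair}) comes from $\mathcal F$.

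First, fix a generic $b$. The coefficient of $c_\mu$ in (\ref{pair}) is $f_\mu(a)$. This is a rational function of $a$ with denominator $q(\mu,a)$, and its numerator at $a=b$ equals $\partial_sq(\mu,b)\,(w_\mu^TG_1v_\mu)^2\neq0$. Hence $f_\mu$ has a pole exactly along the hypersurface
\[
V_\mu=\{a:q(\mu,a)=0\},
\]
which contains $b$. By (A) and (B), the $n$ hypersurfaces $V_\mu$ are irreducible and distinct, so the $n$ functions $f_\mu$ are linearly independent. Therefore the equations that pair $b$ with $n$ generic points $a$ determine the $c_\mu$. The same holds with $a$ and $b$ exchanged. For $M\geq n$, a solution is thus determined by its $n^2$ values at $a_1,\dots,a_n$. The dimension of the solution space is at most $n^2$ and does not increase with $M$, so it takes a constant value $\nu$ for large $M$. For such $M$, every solution extends uniquely to a further generic pair of points $a,b$.

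Second, fix a solution and consider its extension. The values at $a$ are found by Cramer's rule from the equations that pair $a$ with $b_1,\dots,b_n$. They define a rational function $c'(\lambda,a)$ on $\mathcal Q$. In the same way, the values at $b$ define a rational function $c''(\mu,b)$, and $c',c''$ solve (\ref{pair}) for generic $(a,b)$.

Fix a generic point $(\mu,b)$ of $\mathcal Q$, and let $a_0$ be a generic point of $V_\mu$. Then $K(a_0)$ has simple eigenvalues, $c'$ is regular at all of them, and $\tau_{\lambda\mu}\neq0$ for its eigenvalue $\lambda=\mu$. Indeed, these properties hold at the point $b$ of the irreducible set $V_\mu$. By (B), $\mu$ is the only eigenvalue shared by $K(a_0)$ and $K(b)$. As $a\to a_0$, exactly one denominator in (\ref{pair}) tends to zero, which forces
\[
c'(\mu,a_0)=c''(\mu,b).
\]
Thus $c'=c''$, and this function is constant on the generic fiber of the map $s:\mathcal Q\to\C$. The image of $(s,c')$ is then a curve that meets a generic vertical line once, that is, the graph of a rational function $\phi$. By construction, $\phi\in\mathcal F$.

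Third, the linear map from solutions to $\mathcal F$ just obtained is injective: if $\phi=0$, the equations that pair each original point with $n$ generic new points give $c=0$. So $\dim\mathcal F\geq\nu$. Conversely, evaluation at sufficiently many generic points embeds any finite-dimensional subspace of $\mathcal F$ in the solution space. Hence $\dim\mathcal F=\nu\leq n^2$, and for large $M$ evaluation maps $\mathcal F$ onto the solution space, as claimed.

Since $\mathcal F$ has finite dimension, an element of $\mathcal F$ that obeys (\ref{diag}) at sufficiently many generic points obeys it identically, and so lies in $\mathcal S_1$. For large $M$, the differential of $X\mapsto\chi_X$ at our tuple therefore has rank at least $2Mn-\dim\mathcal S_1$.

Moreover, the case $M=1$ of (\ref{pair}) shows that $\mathcal S_2\subseteq\mathcal F$. Hence $\delta\leq n^2$, the sum rules form a finite-dimensional space, and $\mathcal S_r=\mathcal S$ for some $r$. We now regard a tuple of size $r$ as a point of $\C^{mr^2}$. This amounts to an \emph{enlarged system}, with $J$ replaced by $I_r\otimes J$ and with couplings $E_{ij}\otimes G_k$, where $E_{ij}$ are the $r\times r$ matrix units. Its tuples of size $d'$ are our tuples of size $rd'$, and its space $\mathcal S_1$ is our $\mathcal S_r=\mathcal S$. It satisfies (A) and (B), as shown in the Appendix. Applying the rank bound to it, we find that \emph{the map $X\mapsto\chi_X$ attains rank at least $nd-\delta$ for all large multiples $d$ of $2r$.}

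\subsection{The spectra that can be obtained}

We next put the relations (\ref{Sd}) in integrated form, using a group familiar from the theory of generalized Jacobians \cite{Serre}. Let $Z$ be the finite set of poles of the elements of $\mathcal S$. Let $l$ be an integer larger than the orders of these poles and than the degrees of the polynomial parts. To a monic polynomial $\chi$ with roots $s_j\notin Z$ we associate
\begin{equation}\label{pi}
\pi(\chi)=\Big(\chi(\zeta),\ \sum_j(s_j-\zeta)^{-i},\ \sum_js_j^{\,i}\Big)_{\zeta\in Z,\ 1\leq i\leq l}\ \in\ \Gamma=(\C^*)^{|Z|}\times\C^{\,l(|Z|+1)} .
\end{equation}
Writing the law of the commutative group $\Gamma$ multiplicatively, we have $\pi(\chi\chi')=\pi(\chi)\pi(\chi')$. By Newton's identities, prescribing $\pi(\chi)$ is the same as prescribing the $l$ coefficients of $\chi$ after the leading one and its Taylor polynomials of order $l$ at the points of $Z$. In large degree these are independent affine conditions on $\chi$. Hence $\pi$ is then an open map, and the preimage of an irreducible subvariety is irreducible and has the same codimension.

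Fix a generic $y_0\in\C^m$ and let $\gamma=\pi(\chi_{y_0})$. For each $d$, let $W_d$ be the set of the elements $\pi(\chi_X)\gamma^{-d}$, where $X$ has size $d$ and $\chi_X$ has no root in $Z$. It is the image of an irreducible variety and contains the identity. The group $\Gamma_0$ generated by a family of such sets is closed and connected, and it is the product of finitely many of the sets and their inverses (Ref.~\cite{Hum}, Sec.~7.5).

By partial fractions, the left side of (\ref{Sd}) is, for $\phi\in\mathcal S$, the pullback of a translation-invariant one-form on $\Gamma$. Independent functions $\phi$ give independent forms. These forms vanish along each $W_d$, and therefore along $\Gamma_0$. So $\Gamma_0$ has codimension at least $\delta$. For large $d$, the generic $\chi_X$ thus lies in the irreducible variety
\begin{equation}\label{Vd}
\mathcal V_d=\{\chi\text{ monic of degree }nd:\ \pi(\chi)\in\gamma^d\,\Gamma_0\},
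\end{equation}
whose dimension is at most $nd-\delta$. Comparing with the rank found in Sec.~VA, we conclude that \emph{for all large multiples $d$ of $2r$, the variety $\mathcal V_d$ has codimension $\delta$ and the polynomials $\chi_X$ are dense in it.} In particular, the spectrum is assignable for these $d$ if $\delta=0$.

\subsection{A necessary and sufficient condition at an equilibrium}

Suppose that no $K(X)$ is stable. We construct a positive sum rule. The quotient $\Gamma/\Gamma_0$ is a connected abelian Lie group, so it has the form $\R^k\times T$, with $T$ a compact torus. Let $U$ be the set of the classes of $\pi(\chi)\gamma^{-d}$, where $d$ is a large multiple of $2r$ and $\chi$ is a stable monic polynomial of degree $nd$ with no root in $Z$. The set $U$ is nonempty, open, and closed under products.

It does not contain the identity. Otherwise some $\mathcal V_d$ would contain a stable polynomial, and by density some $\chi_X$ would be stable. Nor does $U$ meet $T$, because a nonempty open subset of $T$ contains an element of finite order. The projection $U'$ of $U$ to $\R^k$ is therefore open, closed under addition, and does not contain $0$.

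The convex hull of $U'$ does not contain $0$ either. Indeed, suppose that $\sum_i\alpha_iv_i=0$ with $\alpha_i>0$ and $v_i\in U'$. We can replace the $\alpha_i$ by nearby rationals and move $v_1$ within $U'$ so that the sum remains zero. Clearing denominators then gives $0\in U'$. Since the convex hull is open, some linear functional is positive on it. This yields a continuous homomorphism $h:\Gamma\to\R$ that vanishes on $\Gamma_0$ and is positive on $U$.

Let $\psi_s$ be the monic linear polynomial with root $s$, and define
\begin{equation}
u(s)=h\big(\pi(\psi_s)\big)-h(\gamma)/n .
\end{equation}
A continuous homomorphism $\Gamma\to\R$ is a real combination of the logarithms of the moduli of the coordinates in $\C^*$ and of the real and imaginary parts of the other coordinates. Hence $u$ has the form (\ref{u}). For a monic $\chi$ of degree $nd$ we have $\sum_ju(s_j)=h(\pi(\chi)\gamma^{-d})$. This vanishes for $\chi=\chi_X$, so $u$ is a sum rule. It is positive for $\chi=\psi_s^{nd}$ with $\operatorname{Re}s<0$, $s\notin Z$ and $d$ a large multiple of $2r$, so $u$ is positive.

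We conclude that \emph{under (A) and (B), some hypernetwork is stable at the equilibrium if and only if there is no positive sum rule.}

As an application, we extend Example 2 to oscillators of any order $n\geq4$, with three networks that transmit $\xi$, $\xi'$ and $\xi^{(n-1)}$. For $f=0$ we have $q=s^n-y_3s^{n-1}-y_2s-y_1$, which satisfies (A) and (B). A rescaling of $s$ can be absorbed in the $X_k$, so $\mathcal S$ is invariant under $\phi(s)\mapsto\phi(\rho s)$. Being finite dimensional, it contains no function with a pole in $\C\setminus\{0\}$, and it is spanned by powers of $s$. A nonzero $\mathcal S$ would then require that $\prod_js_j$, or some $\sum_js_j^{\,i}$ with $i\neq0$, be independent of $y$.

The product equals $\pm y_1$. The sums with $i>0$ diverge as $y_3\to\infty$, and those with $i<0$ diverge as $y_1\to0$ with $y_2\neq0$, since in each limit exactly one term is unbounded. So $\delta=0$ and a stable hypernetwork exists. With the gains $\sigma^n$, $\sigma^{n-1}$ and $\sigma$, it synchronizes every Lipschitz $f$, as in Example 2. Three networks are thus enough for every $n$. With block size one, the Gauss--Lucas argument shows that all $n$ derivatives must be transmitted even for $f=0$.

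\subsection{The case that the couplings have no common invariant subspace}

We finally return to arbitrary synchronous solutions. By Sec.~IIA, we set $J=0$ and ask whether $K(X)=\sum_kX_k\otimes G_k$ can be stable. If it is stable, it is invertible, and $\tr K$ and $\tr K^{-1}$ have negative real parts. So it is necessary that
\begin{equation}\label{three}
\det K\not\equiv0,\qquad\tr K\not\equiv0,\qquad\tr K^{-1}\not\equiv0,
\end{equation}
where each condition is required for some size. By taking direct sums of copies, it then holds for all multiples of that size.

Assume (\ref{three}), and suppose that the $G_k$ have no common invariant subspace in $\C^n$ other than $0$ and $\C^n$. A theorem of Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} states that, for such matrices, $\det(I-\sum_kX_k\otimes G_k)$ is an irreducible polynomial in the entries of $X$ for all sufficiently large sizes. Choose such a size at which (\ref{three}) holds, and pass to the enlarged system of that size. It satisfies (A), by this theorem and $\det K\not\equiv0$. It satisfies (B) because, for $s\neq0$, the part of $\chi_X(s)/\chi_0(s)$ that is linear in $X$ equals $-\tr K/s$, which determines $s$.

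Let $u$ be a sum rule of the enlarged system. As in Sec.~VC, $\mathcal S$ is invariant under rescaling, so
\[
u=c_0+c\log|s|+\operatorname{Re}\sum_{i\neq0}\alpha_is^i ,
\]
with finitely many terms. Replacing $X$ by $\rho X$ in $\sum_ju(s_j)=0$ and comparing the dependence on $\rho$, we find $c=c_0=0$ and $\alpha_i\tr K^i\equiv0$ for each $i$. By (\ref{three}), $\alpha_1=\alpha_{-1}=0$. If $u\not\equiv0$, a term with $|i|\geq2$ therefore dominates as $s\to\infty$ or as $s\to0$. The argument of $s^i$ ranges over an interval of length at least $2\pi$ in the left half-plane, so $u$ is negative on an open subset of it. There is no positive sum rule, and by Sec.~VC some $K(X)$ is stable. Hence \emph{couplings with no common invariant subspace are universal if and only if (\ref{three}) holds.}

For $m=2$, the conditions (\ref{three}) can be tested at size one. This is clear for $\tr K=\tr X\tr G+\tr Y\tr H$. If $\det(yG+zH)\equiv0$, the Kronecker canonical form \cite{Gant} provides a subspace $\mathcal U$ with $\dim(G\mathcal U+H\mathcal U)<\dim\mathcal U$. Then $K$ maps $\C^d\otimes\mathcal U$ into a space of smaller dimension and is singular for all $X$ and $Y$. Otherwise, after a linear change of the pair $(G,H)$, we may assume that $G$ is invertible. For invertible $X$ and small $Y$,
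\begin{equation}
\tr K^{-1}=\sum_{i\geq0}(-1)^i\,\tr\big[(X^{-1}Y)^iX^{-1}\big]\,\tr\big[(G^{-1}H)^iG^{-1}\big].
\end{equation}
If this vanishes identically for $d=1$, all the traces that involve $G$ and $H$ are zero, and so it vanishes for every $d$.

We conclude that \emph{two coupling matrices with no common invariant subspace are universal if and only if}
\begin{equation}\label{final}
\tr(yG+zH)\not\equiv0,\qquad\det(yG+zH)\not\equiv0,\qquad\tr\adj(yG+zH)\not\equiv0 .
\end{equation}
With block size one, all the eigenvalues of $yG+zH$ must have negative real part for some $(y,z)$. With arbitrary networks, it is enough that three coefficients of its characteristic polynomial do not vanish identically.

\section{Conclusion and discussion}

In this paper we have obtained necessary and sufficient conditions for the existence of a synchronizing hypernetwork, with no restriction on the Laplacians. Like the MSF, they depend only on the dynamics of one node and on the couplings. For arbitrary synchronous solutions and couplings with no common invariant subspace, the condition is (\ref{final}), or (\ref{three}) for $m$ networks. For equilibria that satisfy (A) and (B), it is the absence of a positive sum rule.

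We have also shown that the reduction sought in \cite{Sor} does not exist in general. For generic couplings, $n\geq3$ and $N>n$, the transverse spectrum has more degrees of freedom than any collection of master equations can supply. The additional freedom is useful: it lets hypernetworks synchronize systems whose MSF is positive everywhere. The absence of a negative region of the MSF should therefore not be taken as evidence that a multilayer system cannot synchronize.

Our results have several limits. They decide whether a suitable hypernetwork exists, while the stability of a given hypernetwork with a large block must still be computed from Eq.~(\ref{lin}). They rely on directed links with weights of either sign, and we have no analogous criterion for undirected or nonnegative networks. For chaotic solutions they require strong coupling, and they do not cover low-rank couplings except in the form of Example 2. Finally, the threshold $d\geq n$ is sharp for assignability with complex weights, but we do not know whether $2n+1$ is the smallest number of nodes for which generic couplings are universal.

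\section*{Appendix: Assumptions (A) and (B) for the enlarged system}

We show that if $q$ satisfies (A) and (B), then so does $\chi_X(s)$ as a polynomial in the entries of a tuple $X$ of size $r$. Its restriction to diagonal tuples is
\begin{equation}\label{restr}
\prod_{a=1}^rq(s,y_a),\qquad y_a\in\C^m .
\end{equation}
Assumption (B) and the first part of (A) follow at once from (\ref{restr}).

Let $\mathbb F$ be the algebraic closure of $\C(s)$. By the Bertini--Noether theorem \cite{FJ}, a polynomial that is irreducible over $\mathbb F$ remains irreducible for all but finitely many values of $s$. The converse follows by specializing a factorization. Thus $q$ is irreducible over $\mathbb F$, and we have to prove the same for $\chi_X$.

Simultaneous similarity leaves $\chi_X$ unchanged. Since $GL_r$ is connected, it sends each irreducible factor of $\chi_X$ over $\mathbb F$ to a multiple of itself. The permutation matrices permute transitively the $r$ distinct irreducible factors in (\ref{restr}). Hence exactly one irreducible factor $\theta$ of $\chi_X$ has a nonconstant restriction to diagonal tuples, and it occurs once. Normalized by $\theta(0)=1$, it is fixed by the Galois group of $\mathbb F$ over $\C(s)$, so its coefficients lie in $\C(s)$.

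By Gauss's lemma, $\chi_X=\theta_1\theta_2$, where $\theta_1$ and $\theta_2$ are polynomials in $(s,X)$, both monic in $s$, and $\theta_1$ is a multiple of $\theta$ by an element of $\C(s)$. The restriction of $\theta_2$ to diagonal tuples is a monic polynomial in $s$ alone that divides (\ref{restr}). By the first part of (A), it has degree zero. Therefore $\theta_2=1$, and $\chi_X$ is irreducible over $\mathbb F$.

\end{document}
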